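\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{MainA}{Main Theorem A}
\newtheorem*{MainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}\def\fD{\mathfrak{D}}
\def\cA{\mathcal{A}}\def\cM{\mathcal{M}}\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}\def\cU{\mathcal{U}}\def\cW{\mathcal{W}}\def\cX{\mathcal{X}}
\def\be{\mathbf{e}}\def\bbf{\mathbf{f}}\def\bK{\mathbf{K}}
\def\ii{\mathrm{i}}\def\inv{^{-1}}\def\ox{\otimes}\def\la{\lambda}
\def\Ad{\operatorname{Ad}}\def\ad{\operatorname{ad}}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{Minimal Positive Representations of $\cU_q(\g_\R)$\\ in Finite and Affine Type}
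\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct positive representations of the split real quantum group $\cU_q(\g_\R)$ and its modular double for every Kac--Moody algebra $\g$ of finite or affine type, twisted types included. In finite type they can be induced from any Levi subalgebra, and Ip's parabolic positive representations are the case of trivial inducing data. We prove that no realization in a quantum torus exists in indefinite type, and we find the smallest functional dimension in every other type. It is attained by a strongly irreducible positive representation, and in each finite type other than $A_n$ it is smaller than that of any parabolic one. For $E_8$ it is $29$ rather than $57$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Positive representations of $\cU_q(\g_\R)$}
Let $q=e^{\pi\ii b^2}$ with $b>0$. In a positive representation, the Chevalley generators of $\cU_q(\g_\R)$ act on $L^2(\R^M)$ by positive self-adjoint operators. Suitable powers of them represent the Langlands dual quantum group, so that Faddeev's modular double \cite{Fa} acts. The number $M$ is the \emph{functional dimension}. For $\g$ of finite type, Frenkel and Ip \cite{FI,Ip1,Ip2} constructed such representations with $M=N$, the number of positive roots. They come from embeddings of the Drinfeld double $\fD_q(\g)$ into quantum torus algebras \cite{SS1,Ip3,GS}.

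The main theorem of Ip's paper \cite{Ip4} enlarges this family. For $\g$ of finite type and a proper subset $J$ of the Dynkin nodes, it maps $\fD_q(\g)$ to the universally Laurent polynomials of a cluster seed. This gives a \emph{parabolic} positive representation $\cP^J_\la$ with $M=N-N_J$, where $N_J$ counts the positive roots of the subalgebra $\g_J$. In type $A_n$ the smallest of these has $M=n$. Ip extends it to type $A_n^{(1)}$, and asks for analogues in other affine and Kac--Moody types \cite[Section 7]{Ip4}.

Since then, Ip and Man \cite{IM} have added degenerate representations, and conjectured that all irreducible positive representations by universally Laurent polynomials are mixtures of the known kinds; see also \cite{IY}. Ip and Tan \cite{IT} have proved strong irreducibility of the standard and degenerate representations in type $A_n$. Earlier, Kuniba, Okado and Sergeev \cite{KOS} had built representations of the modular double in types $C_n^{(1)}$, $D_{n+1}^{(2)}$ and $A_{2n}^{(2)}$ from the $q$-oscillators of \cite{Ha}.

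\subsection*{Main results}
Our representations are indexed by \emph{balanced data} $v$ (Definition \ref{datum}), which are dimension vectors on the Dynkin diagram with some extra decoration. There are infinitely many in each finite or affine type. The first result combines Theorems \ref{main} and \ref{induction}.

\begin{MainA} Let $\g$ be of finite or affine type.
\begin{enumerate}
\item Each balanced datum $v$ gives a homomorphism from $\fD_q(\g)$ to the universally Laurent polynomials of an explicit cluster seed, and a positive representation $\cP^v$ of $\cU_q(\g_\R)$ and its modular double on $L^2(\R^{|v|})$. The generators are essentially self-adjoint on a common invariant domain.
\item Let $\g$ be of finite type, and let $v$ be a balanced datum for $\g_J$, allowed to be zero on some components. Then $\cP^v$ induces a positive representation of $\cU_q(\g_\R)$ and its modular double on $L^2(\R^{N-N_J+|v|})$. For $v=0$ it is $\cP_\la^J$.
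\end{enumerate}
\end{MainA}

\subsection*{Minimal positive representations}
The second result shows that this range of types cannot be enlarged, and finds the least functional dimension. Define $M(\g)$ in terms of the Coxeter graph of $\g$ by the following table. Its last row gives the best value obtained in \cite{Ip4} for the finite type in each column.
\begin{center}\small
\begin{tabular}{c|ccccccccc}
finite&$A_n$&$B_n,C_n$&&$D_n$&$E_6$&$E_7$&$E_8$&$F_4$&$G_2$\\
affine&$\widetilde A_n$&$\widetilde C_n$&$\widetilde B_n$&$\widetilde D_n$&$\widetilde E_6$&$\widetilde E_7$&$\widetilde E_8$&$\widetilde F_4$&$\widetilde G_2$\\ \hline
$M(\g)$&$n$&$n$&$2n-2$&$2n-3$&$11$&$17$&$29$&$8$&$3$\\
$\min(N-N_J)$&$n$&$2n-1$&&$2n-2$&$16$&$27$&$57$&$15$&$5$
\end{tabular}
\end{center}
A \emph{realization} is a nontrivial homomorphism to a quantum torus algebra, with $q$ formal, that sends the Cartan generators to monomials (Definition \ref{real}). No positivity is required. Theorems \ref{lower} and \ref{minimal} give:

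\begin{MainB} Let $\g$ be a symmetrizable Kac--Moody algebra with connected Dynkin diagram.
\begin{enumerate}
\item If $\g$ is of indefinite type, $\cU_q(\g)$ has no realization.
\item If $\g$ is of finite or affine type, every realization has functional dimension at least $M(\g)$.
\item This bound is attained by a positive representation $\cP^{\min}$ on $L^2(\R^{M(\g)})$ with all the properties in Main Theorem A(1). For $b^2\notin\Q$ it is strongly irreducible.
\end{enumerate}
\end{MainB}
In particular, the list proposed in \cite{IM} is incomplete (Section \ref{sec:ex}).

\subsection*{Geometric interpretation}
Our starting point is the family of difference operators of Gerasimov, Kharchev, Lebedev and Oblezin \cite{GKLO}. These are monopole operators on $K$-theoretic Coulomb branches \cite{BFN,FT}, and the dimension vector of $\cP^{\min}$ is suggested by the description of the minimal nilpotent orbit as a Coulomb branch. For ordinary quivers, Schrader and Shapiro \cite{SS3} identified these Coulomb branches with cluster varieties, using one Toda chain at each node and a Baxter operator to reverse each arrow. We follow that scheme. When all the integers $m_{ij},n_{ij}$ below equal $1$, the algebraic part of Main Theorem A(1) is essentially a consequence of \cite{GKLO,FT,SS3}. We also rely on the spectral theorem for the Toda chain \cite{SS2}.

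We add a class of edge factors that is closed under Langlands duality, and a proof of positivity that needs no mutation sequence for the edges. The lower bounds and the irreducibility are proved by separate arguments. The induction step uses the decomposition found in \cite{Ip4}, in the manner of \cite{IM}.

\subsection*{Outline}
Section \ref{sec:pre} fixes definitions and proves an analytic lemma. Section \ref{sec:toda} treats a single Toda chain, and Section \ref{sec:con} proves Main Theorem A. Section \ref{sec:low} proves the lower bounds, and Section \ref{sec:min} shows that they are attained. Examples and open questions occupy Sections \ref{sec:ex} and \ref{sec:open}.

\section{Preliminaries}\label{sec:pre}

\subsection{Quantum groups $\cU_q(\g)$ and $\fD_q(\g)$}
Let $(a_{ij})_{i,j\in I}$ be an indecomposable generalized Cartan matrix, with $d_ia_{ij}=d_ja_{ji}$ and $d_i\in\Q_{>0}$. Put $q_i=q^{d_i}$ and $b_i=\sqrt{d_i}\,b$. The algebra $\cU_q(\g)$ is generated by $\be_i,\bbf_i$ and commuting elements $\bK_i^{\pm1}$, subject to
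\[
\bK_i\be_j=q_i^{a_{ij}}\be_j\bK_i,\qquad \bK_i\bbf_j=q_i^{-a_{ij}}\bbf_j\bK_i,\qquad
[\be_i,\bbf_j]=\delta_{ij}(q_i-q_i\inv)(\bK_i\inv-\bK_i)
\]
and the Serre relations. If $\mathsf L,\mathsf R$ denote left and right multiplication by $\be_i$, these read
\begin{equation}\label{serre}
\prod_{s=0}^{r}(\mathsf L-q_i^{r-2s}\mathsf R)\,\be_j=0,\qquad r=-a_{ij},\quad i\ne j,
\end{equation}
and likewise for the $\bbf_i$. In $\fD_q(\g)$ the element $\bK_i\inv$ in the commutator is replaced by an independent generator $\bK_i'$. The real form $\cU_q(\g_\R)$ makes all generators self-adjoint. The Langlands dual ${}^L\g$ has the transposed matrix and multipliers $d_i\inv$.

\subsection{Quantum torus algebra}
Let $\Lambda$ be a finite-dimensional $\Q$-vector space with a rational skew form of rank $2M$. The quantum torus algebra $\cX$ has a basis of monomials $X_\xi$, $\xi\in\Lambda$, over $\C[q^{\Q}]$, with $X_\xi X_\eta=q^{(\xi,\eta)}X_{\xi+\eta}$. Rational exponents are only a convenience: any finite set of elements involves a lattice in $\Lambda$ and one root $q^{1/h}$. The antilinear anti-involution $*$ fixes each $X_\xi$ and inverts $q$.

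\begin{Def}\label{real}
A \emph{realization} of $\cU_q(\g)$ of functional dimension $M$ consists of elements $e_i,f_i\in\cX$ and monomials $K_i\in\cX$ that satisfy the defining relations, with some $e_i\neq0$.
\end{Def}
The homomorphisms of \cite{Ip4,IM} give realizations once the central monomials $K_iK_i'$ are set to $1$.

Let $x_k$ and $p_k=\frac1{2\pi\ii}\partial_{x_k}$ act on $L^2(\R^M)$. A \emph{polarization} sends $q\mapsto e^{\pi\ii b^2}$ and $X_\xi\mapsto e^{2\pi b\ell_\xi}$. Here $\ell_\xi$ is a real affine form in $x,p$, linear in $\xi$, with $[\ell_\xi,\ell_\eta]=\frac{\ii}{2\pi}(\xi,\eta)$.

Let $\cW_R$ be the intersection of the domains of $e^{2\pi\ell}$ over all real linear forms $\ell$ of norm at most $R$, and let $\cW=\bigcap_R\cW_R$. Then $\cX$ acts on $\cW$. Averaging the Weyl operators against a Gaussian approximate identity shows that $\cW$ is dense, for the graph norms, in the common domain of any finite set of monomials. The same holds for the algebraic tensor product of the spaces $\cW$ in two groups of variables.

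\begin{Def}
A polarized realization gives a \emph{positive representation} if $e_i|_\cW$ and $f_i|_\cW$ are extended to positive self-adjoint operators $\hat e_i,\hat f_i$. It is a representation of the \emph{modular double} if $\hat e_i^{1/b_i^2},\hat f_i^{1/b_i^2},K_i^{1/b_i^2}$ extend in the same way a realization for ${}^L\g$, polarized with $b\inv$ in place of $b$. It is \emph{strongly irreducible} if only scalars commute with all the unitaries $\hat e_i^{\ii t},\hat f_i^{\ii t},K_i^{\ii t}$.
\end{Def}

Let $\cS$ be the common domain of all words in $\hat e_i,\hat f_i,K_i^{\pm1}$ and their $b_i^{-2}$-th powers. It is invariant and contains $\cW$. For a noncommutative polynomial $Z$ in these operators,
\begin{equation}\label{weak}
\<Zf,h\>=\<f,Z^*h\>,\qquad f\in\cS,\ h\in\cW.
\end{equation}
Hence every relation that holds on $\cW$ holds on $\cS$.

\subsection{Quantum dilogarithms}
For $\delta\in\Q_{>0}$ let $\Psi_\delta(Y)=\prod_{s\ge0}(1+q^{\delta(2s+1)}Y)$. Given a monomial $Y$, say that $a\in\cX$ has \emph{degree} $r\in\Z$ if $aY=q^{2\delta r}Ya$. In that case $\Ad\Psi_\delta(Y)$ multiplies $a$ on the left by the rational function $\Psi_\delta(Y)/\Psi_\delta(q^{2\delta r}Y)$.

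Faddeev's function is
\[
\varphi_b(z)=\exp\Big(\frac14\int_{\R+\ii0}\frac{e^{-2\ii zt}}{\sinh(bt)\sinh(t/b)}\frac{dt}t\Big),\qquad |\operatorname{Im}z|<c_b:=\frac{b+b\inv}2.
\]
We use the following standard properties; see \cite[Section 2]{SS2}. It extends meromorphically, with poles in $\ii[c_b,\infty)$ and zeros in $-\ii[c_b,\infty)$. It tends to $1$ as $\operatorname{Re}z\to-\infty$, and
\begin{gather*}
\varphi_b=\varphi_{1/b},\qquad \overline{\varphi_b(z)}\varphi_b(\bar z)=1,\qquad \varphi_b(z)\varphi_b(-z)=\varphi_b(0)^2e^{\pi\ii z^2},\\
\varphi_b(z-\ii b/2)=(1+e^{2\pi bz})\varphi_b(z+\ii b/2).
\end{gather*}
In particular $\varphi_b(y+\ii\eta)^{\pm1}=O(e^{2\pi|\eta y|})$ on closed substrips of $|\eta|<c_b$. Put $s_b(z)=e^{-\pi\ii z^2/2}\varphi_b(z)/\varphi_b(0)$, so that $s_b(z)s_b(-z)=1$. Expanding $\sinh(bt)/\sinh(bt/m)$ and $\sinh(t/b)/\sinh(t/nb)$ in the integral gives
\begin{equation}\label{mult}
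s_{b\sqrt{n/m}}(\sqrt{mn}\,z)=\prod_{r=1}^m\prod_{s=1}^n s_b\Big(z+\ii b\frac{m+1-2r}{2m}+\frac{\ii}{b}\,\frac{n+1-2s}{2n}\Big).
\end{equation}
These shifts have modulus less than $c_b$ and are permuted by complex conjugation.

Dilogarithms do not preserve $\cW$. We get around this by working at small $b$ and then continuing analytically in $b$.

\begin{Lem}\label{chain}
Let $G=\prod_{s=1}^r\varphi_{\beta_s}(y_s)^{\epsilon_s}$, where $\beta_s=\sqrt{\delta_s}\,b$, $\epsilon_s=\pm1$, and the $y_s$ are real affine forms in $x,p$ independent of $b$. Let $a,a'\in\cX$.
\begin{enumerate}
\item For every $R$ there is $R'$ such that $G\cW_{R'}\subset\cW_R$ for all small $b$.
\item If $Ga=a'G$ on $\cW$ for all small $b$, then $\<Gaf,h\>=\<Gf,a'^*h\>$ for all $f,h\in\cW$ and all $b>0$.
\item Suppose that $a'=\prod_s\Ad\Psi_{\delta_s}(Y_s)^{\epsilon_s}(a)$, where $Y_s$ is polarized as $e^{2\pi\beta_sy_s}$, and that all intermediate results lie in $\cX$. Then $Ga=a'G$ on $\cW_R$ for large $R$ and small $b$. If $a$ is a monomial, then $a'|_\cW\subset GaG^*$ for all $b>0$.
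\end{enumerate}
\end{Lem}
\begin{proof}
(1) We may take $r=1$. If $[\ell,y]=\ii\eta/2\pi$, then for imaginary $t$
\begin{equation}\label{shift}
e^{2\pi t\ell}\varphi_\beta(y)^\epsilon f=\varphi_\beta(y+\ii t\eta)^\epsilon e^{2\pi t\ell}f.
\end{equation}
For $|\ell|\le R$ the number $\eta$ is bounded, so $|\eta|<c_\beta$ once $b$ is small. By the growth bound, the right side continues holomorphically to $|\operatorname{Re}t|\le1$ when $f\in\cW_{R'}$, with $R'$ depending only on $R$ and $y$. So $\varphi_\beta(y)^\epsilon f$ lies in the domain of $e^{2\pi\ell}$, and \eqref{shift} holds at $t=1$.

(2) For complex $b$ near the positive axis, $\varphi_b(y)^{\pm1}$ is holomorphic in $b$ and bounded in $y\in\R$, locally uniformly in $b$. For $y\le0$ this follows from the integral, and for $y\geq0$ from the inversion formula. Hence both sides are real analytic in $b>0$.

(3) Let $r=1$. The components of degree $k$ satisfy $a'_k=(\varphi_\beta(y)/\varphi_\beta(y+\ii k\beta))^\epsilon a_k$, so \eqref{shift} gives $a_k'G=Ga_k$. By (1) we can iterate. If $a$ is a monomial, then $a'^*=a'$, because $\Ad\Psi_\delta(Y)$ commutes with $*$. Now (2) gives $\<af,G^*h\>=\<f,G^*a'h\>$, and $\cW$ is a core for $a$.
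\end{proof}

\section{The open Toda chain}\label{sec:toda}

\subsection{Difference operators and their torus form}
Fix $v\ge1$, and let $D_kw_l=q^{2\delta_{kl}}w_lD_k$ for $1\le k,l\le v$. For a Laurent polynomial $\chi(z)$ put
\[
E[\chi]=\sum_k\frac{\chi(qw_k)}{\prod_{l\ne k}(1-w_k/w_l)}D_k,\qquad
F[\chi]=(-q)^{1-v}\sum_k\frac{\chi(w_k/q)}{\prod_{l\ne k}(1-w_l/w_k)}D_k\inv .
\]
Let $H_r$ be the $r$-th elementary symmetric function of the $w_k$. Put $\Delta=H_v$ and $H_{-1}=\sum w_k\inv=H_{v-1}/\Delta$. Then
\begin{equation}\label{modes}
[H_{\pm1},E[\chi]]=\mp(q-q\inv)E[z^{\pm1}\chi],\qquad [H_{\pm1},F[\chi]]=\pm(q-q\inv)F[z^{\pm1}\chi].
\end{equation}

\begin{Lem}\label{res}
If $\chi\chi'=\psi=\sum_{s=-v}^v\psi_sz^s$, then $[E[\chi],F[\chi']]=(q-q\inv)(\psi_v\Delta-\psi_{-v}\Delta\inv)$.
\end{Lem}
\begin{proof}
The terms in $D_kD_l\inv$ with $k\ne l$ cancel. Put
\[
g(z)=\frac{\psi(z)}{\prod_l(1-z/(qw_l))(1-w_l/(qz))}.
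\]
The remaining terms are $-(1-q^{-2})(-q)^{1-v}$ times the residues of $g(z)\,dz/z$ at $z=q^{\pm1}w_k$. These residues sum to $g(\infty)-g(0)=(-q)^v(\psi_v\Delta-\psi_{-v}\Delta\inv)$.
\end{proof}

Let $\cX_v$ be the torus with generators $U_k,V_k$ for $1\le k\le v$, where $U_kV_k=q^2V_kU_k$ and all other pairs commute. For $k\geq2$ let $B_k$ be the monomial $q\inv V_kU_{k-1}U_k\inv$. The next lemma is the algebraic Whittaker transform (cf.\ \cite{SS3}); we include a proof to fix the signs.

\begin{Lem}\label{whit}
The algebra generated by $H_r,\Delta\inv,E[1],F[1]$ embeds in $\cX_v$, so that $E[1]=U_v$, $F[1]=U_1\inv$, and $H_r$ is the sum of all products of $r$ distinct, pairwise commuting elements of $\{V_1,\dots,V_v,B_2,\dots,B_v\}$.
\end{Lem}
\begin{proof}
The symmetric Laurent polynomials have the basis $P_\nu$, $\nu_1\ge\dots\ge\nu_v$, of Macdonald polynomials with parameters $(q^2,0)$. By \cite[VI (4.15), (6.24)]{Ma},
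\[
E[1]P_\nu=q^{2\nu_v}P_\nu,\qquad
H_rP_\nu=\sum_{|S|=r}\ \prod_{\substack{k\in S,\ k\ge2\\k-1\notin S}}(1-q^{2(\nu_{k-1}-\nu_k)})\,P_{\nu+1_S}.
\]
Inverting the variables gives $F[1]P_\nu=(-q)^{1-v}q^{-2\nu_1}P_\nu$. These are the stated formulas if $V_k$ raises $\nu_k$ by one and $U_k$ multiplies by $(-q)^{v-k}q^{2\nu_k}$. An element of the torus is determined by its action on sufficiently dominant $\nu$, and a difference operator is determined by its action on symmetric polynomials. So the two sets of generators satisfy the same relations.
\end{proof}

Commutators of monomials are divisible by $q-q\inv$ here, so \eqref{modes} places all $E[z^s]$ and $F[z^s]$ in $\cX_v$. They are fixed by $*$. We also adjoin roots of the monomial $\Delta=V_1\cdots V_v$.

\subsection{Baxter operators}
Polarize by $U_k=e^{2\pi bx_k}$ and $V_k=e^{2\pi bp_k}$. For $u\in\R$ the Baxter operator is the unitary
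\[
Q(u)=T_v(u)\cdots T_2(u)\,\varphi_b(p_1+u),\qquad T_k(u)=\varphi_b(p_k+u)\,\varphi_b(p_k+x_{k-1}-x_k+u).
\]

\begin{Thm}[Schrader--Shapiro \cite{SS2}]\label{spectral}
There is a unitary isomorphism $L^2(\R^v)\simeq L^2(\R^v/S_v)$, for a measure equivalent to Lebesgue measure in the coordinates $\la_k$, with the following properties. The operator $Q(u)$ becomes multiplication by $\prod_k\varphi_b(\la_k+u)$. On $\cW$, the operator $H_r$ becomes multiplication by the $r$-th elementary symmetric function of the $w_k=e^{2\pi b\la_k}$.
\end{Thm}
This is \cite[Theorem 1.1]{SS2} together with the eigenvalue formula there for the top Baxter operator. That operator is $Q(u)\inv$ conjugated by the antiunitary map $f(x)\mapsto\overline{f(-x)}$.

The functions $\prod_k\varphi_b(\la_k+u)$ separate the points of $\R^v/S_v$. So the $Q(u)$ generate the von Neumann algebra $\cA$ of all symmetric functions of $\la$, and the same $\la$ serves for $b$ and for $b\inv$. Taking $r=v$ shows that $\sum\la_k=\bar p:=\sum p_k$. Shifting every $p_k$ by $c$ shifts every $\la_k$ by $c$.

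\begin{Prop}\label{dress}
Let $u_1,\dots,u_L$ lie in the strip $|\operatorname{Im}u|<c_b$ and be permuted by complex conjugation. Let $\sigma\in\frac L2+\Z$, and put
\[
\psi(e^{2\pi by})=e^{2\pi b\sigma y}\prod_l2\cosh\pi b(y+u_l),\qquad \Phi=\prod_k\Big(e^{\pi\ii\sigma\la_k^2}\prod_ls_b(\la_k+u_l)\Big).
\]
Then $\Phi$ is unitary, $E[\psi]|_\cW\subset\Phi U_v\Phi^*$, and $F[\psi]|_\cW\subset\Phi^*U_1\inv\Phi$.
\end{Prop}
\begin{proof}
Say that a function $\Phi(\la)$ has \emph{multiplier} $\rho(z)$ if
\[
\<\Phi E[\chi]f,h\>=\<\Phi f,E[\rho\chi]^*h\>,\qquad f,h\in\cW,
\]
whenever $\chi$ and $\rho\chi$ are Laurent polynomials.

Let $u$ be real and $a=e^{2\pi bu}$. The monomial $U_v$ commutes with all factors of $Q(u)$ except $T_v(u)$, and
\[
\Ad\big(\Psi_1(aV_v)\Psi_1(aB_v)\big)U_v=U_v+qa(V_v+B_v)U_v=E[1+az].
\]
By Lemma \ref{chain}(3), $Q(u)E[1]=E[1+az]Q(u)$ on $\cW_R$ for large $R$ and small $b$. On such a space $Q(u)$ commutes with $H_{\pm1}$, by Theorem \ref{spectral} and Lemma \ref{chain}(1). So \eqref{modes} gives $Q(u)E[\chi]=E[(1+az)\chi]Q(u)$ in the same sense. Also $e^{2\pi\ii c\bar p}E[\chi]=e^{2\pi bc}E[\chi]e^{2\pi\ii c\bar p}$ for real $c$. For small $b$ these identities can be inverted and composed. By Lemma \ref{chain}(2), for every $b$, any product of operators $Q(u)^{\pm1}$ and $e^{2\pi\ii c\bar p}$ has as multiplier the corresponding product of factors $(1+az)^{\pm1}$ and $e^{2\pi bc}$.

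As $u\to+\infty$, the operator $e^{-2\pi\ii u\bar p}Q(u)$, multiplied by a suitable phase, converges strongly to $\tau=e^{\pi\ii\sum\la_k^2}$. Its multiplier $z+a\inv$ tends to $z$. So factors $\tau^{\pm1}$, with multiplier $z^{\pm1}$, may be included in the product.

Up to a constant, $\Phi=\tau^{\sigma-L/2}e^{-\pi\ii\bar p\sum u_l}\prod_lQ(u_l)$. Hence $\Phi$ has multiplier $\psi$ when all $u_l$ are real. For $u_l$ in the strip, $\Phi$ grows at most exponentially in $\la$, while $\cW$ lies in the domain of every symmetric Laurent polynomial in $w$. So both sides of the identity are holomorphic in each $u_l$, and it holds throughout the strip.

Under the conjugation hypothesis, $\Phi$ is unitary and $E[\psi]^*=E[\psi]$. Take $\chi=1$ and use that $\cW$ is a core for $U_v$. The proof for $F$ is the same, starting from $\Ad\Psi_1(aV_1)\inv U_1\inv=F[1+az]$.
\end{proof}

\begin{Lem}\label{todairr}
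The algebra $\cA$, together with either of the groups $U_v^{\ii t}$ and $U_1^{\ii t}$, generates all bounded operators on $L^2(\R^v)$.
\end{Lem}
\begin{proof}
Let $\cM$ be the generated von Neumann algebra. Let $Q_{[k,l]}$ be the Baxter operator of the sites $k,\dots,l$. If all $Q_{[k,l]}(u)$ lie in $\cM$, then $p_k+\dots+p_l$ is affiliated with $\cM$. We use that $\varphi_b(y-c)\to1$ strongly as $c\to+\infty$, and that the translates of $\varphi_b(y)$ generate all functions of $y$.

Suppose that $x_v$ is affiliated. Conjugating by its unitary group, we send $p_v\to-\infty$ and obtain $Q_{[1,v-1]}(u)\in\cM$. So $T_v(u)\in\cM$ and $p_v$ is affiliated. Hence so are $p_v+x_{v-1}-x_v$ and $x_{v-1}$. Now use induction on $v$.

Suppose that $x_1$ is affiliated. Sending $p_1\to-\infty$ removes the last factor of $Q(u)$, so $p_1$ is affiliated. Sending next $x_1\to-\infty$ gives $Q_{[2,v]}(u)\in\cM$, so $p_2-x_2$ is affiliated. Its unitary group shifts $p_2$ and $x_2$ equally. Sending both to $-\infty$ gives $Q_{[3,v]}(u)\in\cM$. So $p_2$ and $x_2$ are affiliated, and induction applies again.
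\end{proof}

\section{Positive representations from balanced data}\label{sec:con}

\subsection{The Main Theorem}
\begin{Def}\label{datum}
A \emph{balanced datum} consists of:
\begin{itemize}
\item a finite set of \emph{framing nodes} added to the Dynkin graph, each joined to one node of $I$;
\item positive integers $m_{ij},n_{ij}$ for each ordered pair of adjacent nodes, with $n_{ij}m_{ji}=-a_{ij}$ when $i,j\in I$;
\item positive integers $v_i$, equal to $1$ at framing nodes, such that
\begin{equation}\label{bal}
2v_i=\sum_{j\sim i}c_{ij}v_j\quad(i\in I),\qquad\text{where } c_{ij}:=m_{ij}n_{ij}.
\end{equation}
\end{itemize}
We put $|v|=\sum_{i\in I}v_i$.
\end{Def}
For example, take $n_{ij}=1$ and $m_{ij}=-a_{ji}$ on $I$. Then every dominant element $\sum v_i\alpha_i^\vee$ with all $v_i\geq1$ can be framed to give a balanced datum. This is the case of \cite{GKLO}, and it provides infinitely many data in each finite or affine type. Exchanging $m$ and $n$ turns a datum for $\g$ into a datum for ${}^L\g$.

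Put $d_{ij}=d_{ji}=d_in_{ij}/m_{ij}$ for $i\in I$; this is consistent because $d_ia_{ij}=d_ja_{ji}$. Let $q_{ij}=q^{d_{ij}}$ and $b_{ij}=\sqrt{d_{ij}}\,b$. At each $i\in I$ place a Toda chain of size $v_i$ with parameter $q_i$, and give its operators an index $i$. At a framing node put $w_{j,1}=V_{j,1}=1$ and $\la_{j,1}=0$. Each edge carries a central variable $t_{ij}=t_{ji}\inv$, polarized as $e^{2\pi b_{ij}\mu_{ij}}$ with $\mu_{ij}=-\mu_{ji}\in\R$. The resulting torus has functional dimension $|v|$.

Write $\{y\}=y^{1/2}+y^{-1/2}$, and define the edge factors
\[
S_{ij}(z)=\prod_{l=1}^{v_j}\prod_{s=1}^{m_{ij}}\big\{q_{ij}^{m_{ij}+1-2s}\,t_{ij}\,z^{n_{ij}}\,w_{j,l}^{-n_{ji}}\big\}.
\]
A \emph{gauge} is an orientation of the enlarged graph together with numbers $\sigma_i\in\frac12\sum_{i\to j}c_{ij}v_j+\Z$. Given a gauge, set
\begin{equation}\label{gens}
\begin{gathered}
e_i=E_i\Big[z^{\sigma_i}\prod_{j:\,i\to j}S_{ij}(z)\Big],\qquad
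f_i=F_i\Big[z^{-\sigma_i}\prod_{j:\,j\to i}S_{ij}(z)\Big],\\
K_i=\Delta_i\inv\prod_{j\sim i}t_{ij}^{-m_{ij}v_j/2}\Delta_j^{m_{ij}n_{ji}/2}.
\end{gathered}
\end{equation}
The arguments of $E_i$ and $F_i$ are Laurent polynomials in $z$, with coefficients symmetric in the variables of each neighbor. By Lemma \ref{whit}, these elements lie in the torus.

\begin{Thm}\label{main}
For every balanced datum and every gauge:
\begin{enumerate}
\item The elements \eqref{gens} form a realization of $\cU_q(\g)$.
\item For every $b>0$ they give a positive representation $\cP^v$ of the modular double on $L^2(\R^{|v|})$. The generators and their duals are essentially self-adjoint on $\cS$. Different gauges give unitarily equivalent representations.
\item After rescaling by central variables, they give a homomorphism from $\fD_q(\g)$ to the universally Laurent polynomials of the seed in Section \ref{sec:seed}.
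\end{enumerate}
\end{Thm}

\subsection{Quantum group relations}
\begin{proof}[Proof of Theorem \ref{main}(1)]
We work with difference operators whose coefficients are rational in the $w_{i,k}^{1/2}$. We first show that any two gauges differ by an automorphism fixing all $w_{i,k}$. The substitution $D_{i,k}\mapsto(q_iw_{i,k})^{1/2}D_{i,k}$ raises $\sigma_i$ by $\frac12$. The substitution
\[
D_{i,k}\mapsto S_{ij}(q_iw_{i,k})D_{i,k},\qquad D_{j,l}\mapsto S_{ji}(q_jw_{j,l})\inv D_{j,l}
\]
turns an arrow $j\to i$ into $i\to j$. To see that it is an automorphism, define $g_r(y)$ for $r\in\Z$ by $g_1(y)=\{q_{ij}y\}$ and $g_{r+r'}(y)=g_r(y)g_{r'}(q_{ij}^{2r}y)$. Let $y=t_{ij}w_{i,k}^{n_{ij}}w_{j,l}^{-n_{ji}}$. The operators $D_{i,k}$ and $D_{j,l}$ scale $y$ by $q_{ij}^{2r}$, with $r=m_{ij}$ and $r=-m_{ji}$ respectively. For each such $y$, the substitution multiplies them by $g_r(y)$. By the identity defining $g_r$, their images commute.

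We may therefore check each relation in a gauge of our choice. The relations with $K_i$ hold because the exponent of $\Delta_j$ in $K_i$ is $-a_{ji}/2$ for all $j\in I$. The generators $e,f$ at distinct nonadjacent nodes commute. If $j\to i$, then $e_i$ contains no $w_{j,l}$ and $f_j$ contains no $w_{i,k}$, so $[e_i,f_j]=0$.

By \eqref{bal}, $\psi=\prod_{j\sim i}S_{ij}$ has extreme degrees $\pm v_i$. Its extreme coefficients satisfy $\psi_{v_i}\psi_{-v_i}=1$ and $K_i=\psi_{-v_i}\Delta_i\inv$. Lemma \ref{res} now gives the relation for $[e_i,f_i]$.

For the Serre relation, make $i$ a sink with $\sigma_i=0$, so that $e_i=U_{i,v_i}$. Let $j\sim i$ and $r=m_{ji}n_{ij}=-a_{ij}$. The coefficients of $\Delta_i^{r/2}S_{ji}$ are symmetric polynomials of degree at most $r$ in each $w_{i,k}$. They are therefore polynomials of total degree at most $r$ in the $H_{i,s}$. Each $H_{i,s}$ has degrees $0$ and $1$ in $V_{i,v_i}$. So the degrees of $e_j$ in $V_{i,v_i}$ lie in $\{-\frac r2,-\frac r2+1,\dots,\frac r2\}$, and each homogeneous component is killed by one factor of \eqref{serre}. For the $f$'s, make $i$ a source with $\sigma_i=0$, so that $f_i=U_{i,1}\inv$, and use the degree in $V_{i,1}$.
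\end{proof}

\subsection{Positivity and the modular double}
\begin{proof}[Proof of Theorem \ref{main}(2)]
Apply Theorem \ref{spectral} at each node, and define commuting unitaries
\[
\Phi_{ij}=\Phi_{ji}\inv=\prod_{k,l}s_{b_{ij}}\big(\sqrt{c_{ij}}\,\la_{i,k}-\sqrt{c_{ji}}\,\la_{j,l}+\mu_{ij}\big),\qquad \tau_i=e^{\pi\ii\sum_k\la_{i,k}^2}.
\]
Put $\Phi_i^+=\tau_i^{\sigma_i}\prod_{i\to j}\Phi_{ij}$ and $\Phi_i^-=\tau_i^{-\sigma_i}\prod_{j\to i}\Phi_{ij}$. Then
\begin{equation}\label{ext}
\hat e_i=\Phi_i^+\,U_{i,v_i}\,(\Phi_i^+)^*,\qquad \hat f_i=(\Phi_i^-)^*\,U_{i,1}\inv\,\Phi_i^-
\end{equation}
are positive self-adjoint operators. They are direct integrals over the variables $\la_{j,l}$ with $j\ne i$.

Fix these variables. By \eqref{mult}, $\Phi_i^\pm$ has the form required in Proposition \ref{dress}, with $b_i$ in place of $b$. We have $b_{ij}\sqrt{c_{ij}}=n_{ij}b_i$ and
\[
\prod_{s=1}^n2\cosh\Big(y+\pi\ii\frac{n+1-2s}{2n}\Big)=2\cosh ny.
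\]
So the corresponding polynomials $\psi$ are exactly those in \eqref{gens}. By Theorem \ref{spectral}, their coefficients act on $\cW$ by multiplication in the $\la_{j,l}$. Thus $\hat e_i=e_i$ and $\hat f_i=f_i$ on tensor products of vectors from the spaces $\cW$ of the nodes, and by closure on all of $\cW$.

The unitaries $\Phi_i^\pm$ do not change when we invert $b$ and the $d_i$ and exchange $m$ with $n$, since this inverts $b_{ij}$ and fixes $c_{ij}$. Hence $\hat e_i^{1/b_i^2}$ and $\hat f_i^{1/b_i^2}$ are the operators \eqref{ext} of the dual datum. The same holds for $K_i^{1/b_i^2}$, because $a_{ji}b_j/b_i^2=a_{ij}/b_j$ and $m_{ij}b_{ij}/b_i^2=n_{ij}/b_{ij}$.

Given two gauges, let $\Theta$ be the product of the $\Phi_{ij}$ over the reversed arrows and of the $\tau_i^{\sigma_i-\sigma_i'}$. Conjugation by $\Theta$ carries one set of operators \eqref{ext} to the other, since factors not involving $\la_i$ commute with the $U_{i,k}$. So $\Theta$ also matches the two spaces $\cS$. Each generator, and its dual, is a single exponential in a suitable gauge. In that gauge $\cW\subset\cS$ is a core for it.
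\end{proof}

\subsection{The cluster seed}\label{sec:seed}
The mutable variables are the monomials proportional to
\[
B_{i,k}V_{i,k}\inv,\quad V_{i,k-1}B_{i,k}\inv\quad(2\le k\le v_i),\qquad\text{and}\qquad t_{ij}V_{i,v_i}^{n_{ij}}V_{j,1}^{-n_{ji}}\quad(i\to j).
\]
The first two kinds have multiplier $\delta=d_i$, and the third has $\delta=d_{ij}$. Adjoin central variables $\zeta_i,\zeta_i'$, and map $\be_i,\bbf_i,\bK_i,\bK_i'$ to $\zeta_ie_i$, $\zeta_i'f_i$, $\zeta_i\zeta_i'K_i$, $\zeta_i\zeta_i'K_i\inv$. As frozen variables take one monomial from each $\zeta_ie_i$ and each $\zeta_i'f_i$.

These variables are independent, and each has integer degree with respect to every mutable one. So they form a skew-symmetrizable seed. Modulo the first two kinds of variables, all $U_{i,k}$ at a node agree, and so do all $V_{i,k}$. It follows that any two monomials of $e_i$, or of $f_i$, differ by a product of mutable variables and their inverses. So the images of $\be_i$ and $\bbf_i$ lie in the torus of the seed. The images of $\bK_i$ and $\bK_i'$ occur in their commutator, so they do too.

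\begin{proof}[Proof of Theorem \ref{main}(3)]
An element that is Laurent in a seed and in all adjacent seeds is universally Laurent. This is \cite[Theorem 5.1]{BZ}, applied after adding frozen variables to obtain a compatible pair. So fix a mutable $Y$, and let $\mathcal L$ be the subalgebra of elements that remain Laurent under $\Ad\Psi_\delta(Y)\inv$. It contains every element of degree $\le0$, and every multiple of $1+q^\delta Y$ of degree $1$. Each $\Delta_j$ has degree $0$.

Suppose that $Y$ is of the first or second kind, at the node $i$. Then $U_v$ and $U_1\inv$ have degree $\le0$, so by \eqref{modes} it suffices to show that $H_r\in\mathcal L$. All terms of $H_r$ have degree $\le1$. For $Y\sim B_k/V_k$, the terms of degree $1$ contain $V_k$ or $B_k$, but neither $V_{k-1}$ nor $B_{k-1}$. They pair up into multiples of $V_k+B_k$. For $Y\sim V_{k-1}/B_k$, they contain $V_{k-1}$ or $B_k$, but neither $V_k$ nor $B_{k+1}$. They pair up into multiples of $V_{k-1}+B_k$. In both cases $H_r\in\mathcal L$.

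Now let $Y$ belong to the arrow $i\to j$. The degree is then $m_{ij}\deg_{U_{i,v_i}}-m_{ji}\deg_{U_{j,1}}$. In one chain, a symmetric function of $w$ has $U_v$-degrees $\le0$, and its part of $U_v$-degree $0$ is obtained by replacing one variable by $V_v$ and the others by the variables of the shorter chain. Likewise it has $U_1$-degrees $\geq0$, with $V_1$ in place of $V_v$. By \eqref{modes}:
\begin{itemize}
\item $E[\chi]$ has $U_1$-degrees $\ge0$, and equals $\chi(qV_v)U_v$ plus terms of $U_v$-degree $\le0$;
\item $F[\chi]$ has $U_v$-degrees $\le0$, and equals $\chi(V_1/q)U_1\inv$ plus terms of $U_1$-degree $\ge0$.
\end{itemize}
So positive degrees occur only in these leading parts of $e_i$ and $f_j$. Up to a factor of degree $0$, the leading part of $e_i$ is
\[
\Big(\prod_l\big(1+q_{ij}t_{ij}V_{i,v_i}^{n_{ij}}w_{j,l}^{-n_{ji}}\big)\,U_{i,v_i}^{1/m_{ij}}\Big)^{m_{ij}}.
\]
The expression in the outer brackets has degrees $\le1$, and its part of degree $1$ is divisible by $1+q_{ij}Y$. It lies in $\mathcal L$, hence so does $e_i$. For $f_j$, use in the same way the $m_{ji}$-th power of $\prod_k(1+q_{ij}t_{ij}w_{i,k}^{n_{ij}}V_{j,1}^{-n_{ji}})U_{j,1}^{-1/m_{ji}}$.
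\end{proof}

\subsection{Parabolic induction}
Let $\g$ be of finite type and $J\subset I$. Let $\iota$ and $\iota_J$ be the standard embeddings of $\cU_q(\g)$ and $\cU_q(\g_J)$ into quantum tori, for a longest word that begins with a longest word for $J$. Then $\iota$ takes values in $\cX_J\ox\bar\cX$, where $\cX_J$ is the target of $\iota_J$ and $\bar\cX$ has functional dimension $N-N_J$. We use Theorems 3.3 and 3.15 of \cite{Ip4}, and its Decomposition Lemma 5.13 applied to both halves of the quiver. They give
\begin{equation}\label{decomp}
\begin{gathered}
\iota(\bK_i)=\kappa_i\ox\bar K_i,\qquad \iota(\be_i)=1\ox\bar e_i+\iota_J(\be_{i^{**}})\ox Z_i,\\
\iota(\bbf_i)=\kappa_i\ox\bar f_i^-+\iota_J(\bbf_i)\ox1+\kappa_i\inv\ox\bar f_i^+ .
\end{gathered}
\end{equation}
Here $i\mapsto i^{**}$ is the permutation of $I$ in that lemma, and $\iota_J(\be_j)=\iota_J(\bbf_j)=0$ for $j\notin J$. The elements $\bar K_i,Z_i$ are monomials. The element $\kappa_i$ is a product of rational powers of the $\iota_J(\bK_j)$, and equals $\iota_J(\bK_i)$ for $i\in J$. The same results, with the proof of the lemma, give three more facts.
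\begin{enumerate}
\item[(a)] The outer terms of $\iota(\bbf_i)$ are sums of monomials. Together with the middle term, they can be ordered so that $XX'=q_i^2X'X$ whenever $X$ precedes $X'$.
\item[(b)] The element $\bar e_i$ is obtained from a monomial as in Lemma \ref{chain}(3). For $i^{**}\in J$, so is $1\ox\bar e_i+U\ox Z_i$, where $U$ is a generator of a torus of rank two. (Let the word for $J$ end in $i^{**}$. Then $\iota_J(\be_{i^{**}})$ is a binomial, which one dilogarithm turns into $U$.)
\item[(c)] The formulas for ${}^L\g$ involve the same linear forms and the same unitary dilogarithms.
\end{enumerate}

\begin{Thm}\label{induction}
Let $J\neq I$. On each component of $J$ choose either a realization \eqref{gens} or the trivial one, $e=f=0$, $K=1$. Substituting this choice for $\iota_J$ in \eqref{decomp} gives a realization of $\cU_q(\g)$, and a positive representation of its modular double on $L^2(\R^{N-N_J+|v|})$.
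\end{Thm}
The trivial choice is the prescription that defines $\cP_\la^J$ in \cite[Section 5.1]{Ip4}.
\begin{proof}
Since $\iota_J$ is injective, \eqref{decomp} defines a homomorphism $\cU_q(\g)\to\cU_q(\g_J)[\bK_j^{\Q}]\ox\bar\cX$. Composing it with our choice gives the realization.

Consider one generator $e_i$ or $f_i$. It contains at most one of the generators $e_j,f_j$ of $\g_J$. Pass to a gauge in which that one is a monomial, unless it is zero. A sum of monomials ordered as in (a) is obtained from its first term by successive dilogarithms of ratios of consecutive terms. So by (a), (b) and Lemma \ref{chain}(3), our generator has a positive self-adjoint extension $GXG^*$, with $X$ a monomial. By density of $\cW$, the extension agrees with the generator on the common domain of its monomials.

The unitary $\Theta$ that returns to the original gauge commutes with $\bar\cX$ and the $\kappa_i$. By Theorem \ref{main}(2), $\Theta^*\cW$ lies in that common domain. So $\Theta GXG^*\Theta^*$ extends the original generator. By (c), the dual generator is extended by the same formula with $X^{1/b_i^2}$ in place of $X$.
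\end{proof}

\section{Lower bounds on the functional dimension}\label{sec:low}

\begin{Thm}\label{lower}
If $\cU_q(\g)$ has a realization of functional dimension $M$, then $\g$ is of finite or affine type and $M\ge M(\g)$.
\end{Thm}

\subsection{The classical limit and indefinite type}
Fix a realization. If $e_i\ne0$ and $a_{ji}\ne0$, then $K_j$ is not central. So $[e_j,f_j]\neq0$ and $e_j\neq0$. By connectedness, all $e_j$ are nonzero and no $K_j$ is central.

At $q=1$, and for a suitable lattice in $\Lambda$, the torus algebra becomes the ring of functions on a complex torus $\mathsf T$. The connected level sets of the central monomials are cosets of a subtorus of dimension $2M$; we call them \emph{leaves}. A monomial that is not central is nonconstant on every leaf.

Put $E_i=e_i/(q_i-q_i\inv)$ and $F_i=-f_i/(q_i-q_i\inv)$. The adjoint action of $\cU_q(\g)$ is
\[
\ad E_i(a)=(E_ia-aE_i)K_i\inv,\qquad \ad F_i(a)=F_ia-K_i\inv aK_iF_i,\qquad \ad K_i(a)=K_iaK_i\inv .
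\]
Since $\cX$ is commutative at $q=1$, the operators $\ad E_i$, $\ad F_i$ and $(\ad K_i-\ad K_i\inv)/(q_i-q_i\inv)$ are regular there. Their limits are derivations that kill the central monomials and satisfy the Chevalley--Serre relations. By the Gabber--Kac theorem \cite[Theorem 9.11]{Ka2}, $\g'=[\g,\g]$ acts on $\mathsf T$ by vector fields tangent to the leaves. The action is nontrivial because $K_i$ is not central.

\begin{proof}[Proof of Theorem \ref{lower} in indefinite type]
Here $\g'$ is simple modulo its center \cite[Proposition 1.7, Exercise 4.10]{Ka2}, so $\mathfrak n_+$ acts faithfully. A $k$-fold bracket of the fields $\ad E_i$ has Laurent polynomial coefficients of degree $O(k)$. So these brackets span a space of dimension $O(k^{\dim\mathsf T})$. But in indefinite type $\mathfrak n_+$ does not have polynomial growth \cite{Ka1}.
\end{proof}

\subsection{Finite type}
Let $\g$ be of finite type, with simply connected complex group $\mathsf G$. The next lemma uses the usual multiplicative moment map.

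\begin{Lem}\label{moment}
After passing to a finite cover of $\mathsf T$, there is a morphism $\Gamma:\mathsf T\to\mathsf G$ that intertwines the action of $\g$ with conjugation and is nonconstant on every leaf.
\end{Lem}
\begin{proof}
Let $\cR$ be the universal $R$-matrix. Evaluate the first factor of $\cR_{21}\cR$ in the quantization $\mathsf V$ of a faithful $\mathsf G$-module, and the second factor in $\cX$. This gives $\Gamma_q\in\operatorname{End}(\mathsf V)\ox\cX$, where roots of the $K_i$ may occur.

By \cite{KT}, $\cR$ is the product of a Cartan factor and $q$-exponentials of multiples of $(q-q\inv)E_\beta\ox F_\beta$, where the root vectors are iterated $q$-commutators. Every $q$-commutator in $\cX$ vanishes at $q=1$. By induction on the height, the images of $(q-q\inv)E_\beta$ and $(q-q\inv)F_\beta$ are regular at $q=1$. So $\Gamma_q$ has a limit $\Gamma$. It is a product of elements of the maximal torus and of root subgroups, so it takes values in $\mathsf G$.

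The element $\cR_{21}\cR$ commutes with the coproduct. In Sweedler's notation, this gives $(1\ox\ad x)\Gamma_q=\sum(S(x_{(1)})\ox1)\Gamma_q(x_{(2)}\ox1)$, whose limit is the equivariance. Finally, the two factors of $\Gamma_q$ are triangular in opposite senses. So one matrix coefficient of $\Gamma_q$ is $K_{2\nu}^{\pm1}$ for a nonzero extremal weight $\nu$, and this monomial is not central.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} in finite type]
Choose a point $y$ with $\Gamma(y)$ not central. The differential of $\Gamma$ maps $\g\cdot y$ onto the tangent space of the conjugacy class of $\Gamma(y)$. So this class has dimension at most $2M$.

If the semisimple part of $\Gamma(y)$ is central, the dimension is at least that of the minimal nilpotent orbit \cite{CM}. Otherwise it is at least the number of roots outside a maximal closed subsystem. By the Borel--de Siebenthal list, the two bounds are:
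\begin{center}\small
\begin{tabular}{c|ccccccccc}
&$A_n$&$B_n$&$C_n$&$D_n$&$E_6$&$E_7$&$E_8$&$F_4$&$G_2$\\ \hline
unipotent&$2n$&$4n-4$&$2n$&$4n-6$&$22$&$34$&$58$&$16$&$6$\\
semisimple&$2n$&$2n$&$4n-4$&$4n-4$&$32$&$54$&$112$&$16$&$6$
\end{tabular}
\end{center}
The smaller entry in each column is $2M(\g)$.
\end{proof}

\subsection{Affine type}
Restriction to a subdiagram of finite type settles every affine case except $\widetilde B_n$, $n\ge3$. That case needs the following lemma. Let $\theta$ be the highest root.

\begin{Lem}\label{semi}
Let $\g$ be of type $A_3$, $D_n$ or $E_8$, and let $M=M(\g)$. Let $\phi\neq0$ be a regular function on a leaf, of weight $\nu$ and killed by all $\ad E_i$. Then $\nu$ is proportional to $\theta$, and $\nu$ determines $\phi$ up to a scalar.
\end{Lem}
\begin{proof}
At each point $y$ of the leaf with $\Gamma(y)$ not central, equality holds in the preceding proof. So $\Gamma$ is a local isomorphism from the leaf to a class of dimension $2M(\g)$.

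In types $D_n$ ($n\geq4$) and $E_8$, this class contains a central multiple $g$ of $\exp(x_{-\theta})$, where $x_{-\theta}$ is a lowest root vector. The orbit of $g$ under the Borel subgroup is dense in the class, because $[\mathfrak n_-,x_{-\theta}]=0$. In type $A_3$, the class consists of a fixed scalar plus the rank one matrices of a fixed trace $c$. Those with nonzero $(4,1)$ entry form one Borel orbit, which contains the element $g$ whose rank one part has last row $(1,0,0,c)$ and other rows zero. In both cases $g$ is centralized by $\ker\theta\subset\mathfrak h$.

So at a generic point $y$ of the leaf, the Borel subalgebra spans the tangent space. Moreover, for each $h\in\ker\theta$ some element of $h+\mathfrak n_+$ vanishes at $y$. The first fact makes the ratio of two such functions of the same weight constant. The second gives $\nu(h)\phi(y)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} in type $\widetilde B_n$]
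Delete the end node $n$ of the double edge. What remains has type $D_n$, with $D_3=A_3$, so $M\ge2n-3$. Suppose that equality holds. The element $f_n$ commutes with all $e_j$ for $j\ne n$. Its limit is nonzero on each leaf, because $[e_n,f_n]/(q_n-q_n\inv)=K_n\inv-K_n$ is. Its weight for $D_n$ is a nonzero multiple of the highest weight of the vector representation. This is not proportional to $\theta$, which contradicts Lemma \ref{semi}.
\end{proof}

\section{Minimal positive representations}\label{sec:min}

\begin{Thm}\label{minimal}
Let $\g$ be of finite or affine type. There is a realization of functional dimension $M(\g)$ with the properties listed in Theorem \ref{main}. For $b^2\notin\Q$, the resulting representation $\cP^{\min}$ is strongly irreducible.
\end{Thm}

\subsection{Construction}
Let $\g$ be affine. Take the untwisted affine algebra with the same Coxeter graph. Let $-c_{ij}$ be the off-diagonal entries of its transposed Cartan matrix, and let $v$ be its vector of dual Kac labels. Then \eqref{bal} holds without framing nodes, and $v_0=1$. The sum $|v|$ is the dual Coxeter number of that algebra, which equals $M(\g)+1$.

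We must choose $m$ and $n$. On an edge with $c_{ji}=1$, take $m_{ji}=n_{ji}=1$, $n_{ij}=-a_{ij}$ and $m_{ij}=-a_{ji}$. Only the graph $\widetilde A_1$ remains, where $c_{ij}=c_{ji}=2$. For $A_1^{(1)}$ take $m_{ij}=m_{ji}=2$ and $n_{ij}=n_{ji}=1$. For $A_2^{(2)}$ with $a_{ij}=-4$, take $n_{ij}=m_{ji}=2$ and $m_{ij}=n_{ji}=1$.

Next we remove one variable from $\cP^v$. Choose $\gamma_i>0$ with $\gamma_0=1$ and $\sqrt{c_{ij}}\gamma_i=\sqrt{c_{ji}}\gamma_j$. The $\Phi_{ij}$ are invariant under the translation $\la_{i,k}\mapsto\la_{i,k}+c\gamma_i$, and by \eqref{bal} so are the $K_i$. Conjugate first by $G_1$ and then by $G_2$, where
\[
G_1=\exp\Big(-\pi\ii\sum_i\sigma_i\bar p_i^{\,2}/v_i\Big),\qquad G_2=\exp(-2\pi\ii\,p_0\xi),\qquad \xi=\sum_{i\ne0}\sum_k\gamma_ix_{i,k}.
\]
The first conjugation replaces $\tau_i$ in \eqref{ext} by $\tau_ie^{-\pi\ii\bar p_i^2/v_i}$, which is translation invariant. The second sends $\la_{i,k}\mapsto\la_{i,k}+\gamma_i\la_0$ for $i\ne0$, and $x_0\mapsto x_0-\xi$. In particular it sets $\la_0=0$ in every translation invariant function. Both come from automorphisms of the torus that do not depend on $b$, because the ratios $b_i\gamma_i/(b_j\gamma_j)=n_{ji}/n_{ij}$ and $b_j\gamma_i/(b_i\gamma_j)=m_{ji}/m_{ij}$ are rational.

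After these conjugations $p_0$ has disappeared. The variable $x_0$ occurs only through tensor factors, $\hat e_0=U_0\ox\hat e_0'$ and $\hat f_0=U_0\inv\ox\hat f_0'$. The unitaries that change the gauge involve neither variable. This holds for all $b$, so the Laurent polynomials have the same form. Setting $U_0=1$ therefore preserves all assertions of Theorem \ref{main}, with the same seed. This defines $\cP^{\min}$ on $L^2(\R^{|v|-1})$.

Each finite type is obtained by deleting the node $0$ from an affine type in the same column of the table; for $B_n$ use $D_{n+1}^{(2)}$. We define its $\cP^{\min}$ by restriction. It is unitarily equivalent to $\cP^{v'}$, where $v'$ is obtained by turning the node $0$ into one framing node for each of its edges.

\subsection{Irreducibility}
It suffices to prove that the restriction to $I\setminus\{0\}$ is strongly irreducible. Let $\cA_i$ be the algebra of symmetric functions of the $\la_{i,k}$.

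\begin{Prop}\label{spread}
Let $v$ be a balanced datum in finite type. Let $T$ be a bounded operator that commutes with the unitary groups of the generators of $\cP^v$, and with one algebra $\cA_i$. Then $T$ is a scalar. In particular, $\cP^v$ is strongly irreducible if $v_i=1$ for some $i\in I$.
\end{Prop}
\begin{proof}
The Cartan matrix is invertible, so $T$ commutes with the functions of every $\bar p_j=\sum_l\la_{j,l}$. If $v_i=1$, these exhaust $\cA_i$. So the last assertion follows from the first.

By \eqref{ext} and Lemma \ref{todairr}, the operators $T_+=(\Phi_i^+)^*T\Phi_i^+$ and $T_-=\Phi_i^-T(\Phi_i^-)^*$ act trivially on the tensor factor of the node $i$. They are intertwined by $\Phi_i^-\Phi_i^+=\prod_kR(\la_{i,k})$, where
\[
R(y)=\prod_{j\sim i}\prod_ls_{b_{ij}}\big(\sqrt{c_{ij}}\,y-\sqrt{c_{ji}}\,\la_{j,l}+\mu_{ij}\big).
\]
The intertwining relation holds for almost every value of the $\la_{i,k}$, and by strong continuity for every value. So $T_+$ commutes with $R(y)/R(0)$ for all real $y$, and hence so does $T$.

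The poles of $R(y)/R(0)$ determine the multiset of numbers $(\sqrt{c_{ji}}\la_{j,l}-\mu_{ij})/\sqrt{c_{ij}}$. Those coming from framing nodes are constants. Off a null set, different subsets of the others have different sums. The values $\bar p_j$ then tell us which numbers belong to which node. So countably many functions $R(y)/R(0)$, together with the $\bar p_j$, separate points off a null set. They therefore generate $\cA_j$ for every neighbor $j\in I$.

By connectedness, $T$ commutes with all $\cA_j$. It then commutes with all $\Phi_j^+$, and so with all $U_{j,v_j}^{\ii t}$. By Lemma \ref{todairr} it is a scalar.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{minimal}]
In every type except $\widetilde E_8$, some node $i\ne0$ has $v_i=1$, and Proposition \ref{spread} applies. So let $\g=E_8$, and let $T$ commute with the unitary groups of the generators with $i\neq0$. We show that $T$ also commutes with those of the affine generators $\hat e_0$ and $\hat f_0$.

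Choose a gauge in which $f_0$ is a monomial. Treat the $t_{ij}$ as numerical constants, so that $\mathsf T$ is a single leaf. Let $A$ be the local ring of $\C[q^{\pm1/h}]$ at our value $q_0$ of $q$. By \cite{JL}, $\bK_{2\theta}$ generates under the adjoint action over $A$ a submodule of $\cU_q(\g)$ of finite rank. Since $q_0$ is not a root of unity, this module is a sum of highest weight modules over $A$. Indeed, central characters separate the isotypic components at $q_0$, and each component is generated by its top weight space by Nakayama's lemma.

At $q_0$, the image of $\bK_{2\theta}$ in $\cX$ is not invariant under the adjoint action. So some highest weight vector, of dominant weight $\nu\ne0$, has an image $Z$ that is nonzero at $q_0$. Both $Z$ and $f_0$ commute with all $e_j$ for $j\neq0$, and $f_0$ has weight $\theta$.

Any nonzero element of $\cX$ with coefficients in $\C(q^{1/h})$ can be rescaled to have a nonzero limit at $q=1$. Likewise, two independent elements have linear combinations with independent limits. So Lemma \ref{semi} gives $\nu=r\theta$ for an integer $r\geq1$, and $Z=c(q)f_0^r$. Comparing the two sides at $q_0$ shows that $c(q_0)$ is finite and nonzero.

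Thus $f_0^r$ acts on $\cW$ as a polynomial in the generators with $i\ne0$. The operator $T$ commutes with these on their common invariant domain. By the argument for \eqref{weak}, $\<Tf_0^rf,h\>=\<Tf,f_0^rh\>$ for $f,h\in\cW$. Since $\cW$ is a core for the monomial $f_0^r$, $T$ commutes with $\hat f_0^{\ii t}$. The automorphism $\be_i\leftrightarrow\bbf_i$, $\bK_i\mapsto\bK_i\inv$ gives the same conclusion for $\hat e_0^{\ii t}$.

By \eqref{ext}, the products $\hat e_0^{\ii t}\hat f_0^{\ii t}$ are the functions $R(0)/R(y)$ of the node $0$. They generate $\cA_j$ for its unique neighbor $j$. By Proposition \ref{spread}, $T$ is a scalar.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Types $A_n$, $B_n$ and $C_n$}
Here every $v_i$ equals $1$, so $D_i=U_i$ and $w_i=V_i$. In types $A_n$ and $A_n^{(1)}$ with the linear or cyclic orientation, each $e_i$ and $f_i$ is a binomial. We recover the formulas of \cite[Section 4]{Ip4}. For the graphs $B_n=C_n$ and $\widetilde C_n$ we obtain $q$-oscillator formulas of the kind in \cite{Ha,KOS}.

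In types $B_n$ and $C_n$ with $n\geq2$, the $K_i$ generate a maximal abelian algebra on $\cP^{\min}$. Every representation on the list of \cite{IM} has functional dimension at least $2n-1>n$, so this fails for all of them. Hence $\cP^{\min}$ is an irreducible positive representation by universally Laurent polynomials that is unitarily equivalent to none of them.

\subsection{Type $G_2$}
Let $d_1=1$ and $d_2=\frac13$. The minimal datum has $(v_1,v_2)=(2,1)$, $m_{12}=3$, and one framing node at the node $1$. Make this node a sink, and put $\sigma_i=0$ and $t_{ij}=1$. Write $U_1,U_2,V_1,V_2$ for its variables and $U,V$ for those of the node $2$, so that $UV=q^{2/3}VU$. With $\Delta=V_1V_2$, the representation on $L^2(\R^3)$ is
\begin{align*}
e_1&=U_2,& e_2&=\Delta^{-1/2}\big(q^{1/3}V+V_1+B_2+V_2+q^{-1/3}\Delta V\inv\big)U,\\
f_1&=F\big[\{z\}\{q^{2/3}z/V\}\{z/V\}\{q^{-2/3}z/V\}\big],& f_2&=U\inv,\\
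K_1&=\Delta\inv V^{3/2},& K_2&=\Delta^{1/2}V\inv .
\end{align*}

\section{Further discussions}\label{sec:open}

\subsection*{Classification}
We have not classified the irreducible positive representations. Proposition \ref{spread} leaves open the decomposition of $\cP^v$ for general $v$. For the induced representations with $J\ne I$ and $v\neq0$, we proved positivity and modular duality, but not irreducibility, essential self-adjointness or the universal Laurent property. Lemma \ref{moment} attaches conjugacy classes of $\mathsf G$ to any realization in finite type. A corrected form of the conjecture of \cite{IM} should say which classes arise from positive ones. Our lower bounds use that $q$ is formal, as it is in \cite{Ip4}; homomorphisms that exist only at special values of $q$ are not covered.

\subsection*{Tensor products}
In affine type, $U_0$ may be set to any positive number, which is then a spectral parameter. It would be interesting to construct unitary $R$-operators on $\cP^{\min}\ox\cP^{\min}$ in all affine types, extending the $R$-matrices of \cite{KOS}.

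\begin{thebibliography}{GKLO}\small
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. 195 (2005).
\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg, H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).
\bibitem[CM]{CM} D. Collingwood, W. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[Fa]{Fa} L. Faddeev, \emph{Modular double of quantum group}, arXiv:math/9912078.
\bibitem[FT]{FT} M. Finkelberg, A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, arXiv:1708.01795.
\bibitem[FI]{FI} I. Frenkel, I. Ip, \emph{Positive representations of split real quantum groups and future perspectives}, arXiv:1111.1033.
\bibitem[GKLO]{GKLO} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, \emph{On a class of representations of quantum groups}, Contemp. Math. 391 (2005).
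\bibitem[GS]{GS} A. Goncharov, L. Shen, \emph{Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.
\bibitem[Ha]{Ha} T. Hayashi, \emph{$q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras}, Comm. Math. Phys. 127 (1990).
\bibitem[Ip1]{Ip1} I. Ip, \emph{Positive representations of split real simply-laced quantum groups}, arXiv:1203.2018.
\bibitem[Ip2]{Ip2} I. Ip, \emph{Positive representations of non-simply-laced split real quantum groups}, arXiv:1205.2940.
\bibitem[Ip3]{Ip3} I. Ip, \emph{Cluster realization of $\cU_q(\g)$ and factorization of the universal $R$-matrix}, arXiv:1612.05641.
\bibitem[Ip4]{Ip4} I. Ip, \emph{Parabolic positive representations of $\cU_q(\g_\R)$}, arXiv:2008.08589.
\bibitem[IM]{IM} I. Ip, R. Man, \emph{Positive representations with zero Casimirs}, arXiv:2203.14828.
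\bibitem[IT]{IT} I. Ip, H. Tan, \emph{On the strong irreducibility of positive representations}, arXiv:2612.16352.
\bibitem[IY]{IY} I. Ip, J. Y. Ye, \emph{On the polynomiality conjecture of cluster realization of quantum groups}, arXiv:2302.04020.
\bibitem[JL]{JL} A. Joseph, G. Letzter, \emph{Local finiteness of the adjoint action for quantized enveloping algebras}, J. Algebra 153 (1992).
\bibitem[Ka1]{Ka1} V. Kac, \emph{Simple irreducible graded Lie algebras of finite growth}, Math. USSR Izv. 2 (1968).
\bibitem[Ka2]{Ka2} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem[KT]{KT} S. Khoroshkin, V. Tolstoy, \emph{Universal $R$-matrix for quantized (super)algebras}, Comm. Math. Phys. 141 (1991).
\bibitem[KOS]{KOS} A. Kuniba, M. Okado, S. Sergeev, \emph{Tetrahedron equation and quantum $R$ matrices for modular double of $U_q(D^{(2)}_{n+1})$, $U_q(A^{(2)}_{2n})$ and $U_q(C^{(1)}_n)$}, arXiv:1409.1986.
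\bibitem[Ma]{Ma} I. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem[SS1]{SS1} G. Schrader, A. Shapiro, \emph{A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties}, Invent. Math. 216 (2019).
\bibitem[SS2]{SS2} G. Schrader, A. Shapiro, \emph{On $b$-Whittaker functions}, arXiv:1806.00747.
\bibitem[SS3]{SS3} G. Schrader, A. Shapiro, \emph{$K$-theoretic Coulomb branches of quiver gauge theories and cluster varieties}, arXiv:1910.03186.
\end{thebibliography}
\end{document}
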